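\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Multiple harmonic sums modulo $p$]{Multiple harmonic sums modulo $p$
and powers of the inverse hyperbolic sine}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the congruences of Kh.~Hessami Pilehrood, T.~Hessami Pilehrood
and R.~Tauraso for multiple harmonic sums with indices $(\{2\}^a,3,\{2\}^b)$ and $(\{2\}^a,1,\{2\}^b)$
modulo a prime $p$. Both families are read off from the coefficient of $u^p$ in a product of two powers of
$2\operatorname{arcsinh}(u/2)$, or of their derivatives. No binomial identity for harmonic sums, no evaluation
of single, double or triple sums, and no computation modulo $p^2$ is needed. By a separate short argument
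we also recover their congruences modulo $p$ and $p^2$ for the indices $(\{1\}^a,2,\{1\}^b)$.
\end{abstract}

\maketitle

\section{Introduction}

Many truncated multiple zeta series reduce modulo a prime to multiples of Bernoulli numbers.
The first examples are due to Wolstenholme and Glaisher \cite{G}, and a general theory was begun by
Hoffman \cite{Ho} and Zhao \cite{Zh1}. We first fix the notation.

For positive integers $N,s_1,\ldots,s_r$, the {\it multiple harmonic sum} and its {\it star} version are
\begin{align*}
H_N(s_1,\ldots,s_r)&=\sum_{1\le k_1<\cdots<k_r\le N}\frac{1}{k_1^{s_1}\cdots k_r^{s_r}},\\
S_N(s_1,\ldots,s_r)&=\sum_{1\le k_1\le\cdots\le k_r\le N}\frac{1}{k_1^{s_1}\cdots k_r^{s_r}}.
\end{align*}
We write $\{s\}^a$ for $a$ copies of $s$, and $[u^m]f$ for the coefficient of $u^m$ in $f$.
The Bernoulli numbers are given by $t/(e^t-1)=\sum_{m\ge0}B_mt^m/m!$.

The main result of Hessami Pilehrood, Hessami Pilehrood and Tauraso \cite[Theorems 4.1 and 4.2]{HHT}
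evaluates
\begin{equation}\label{sums}
H_{p-1}(\{2\}^a,c,\{2\}^b),\qquad S_{p-1}(\{2\}^a,c,\{2\}^b),\qquad c=1,3,
\end{equation}
modulo a prime $p>w=2a+2b+c$ as explicit multiples of $B_{p-w}$. It is the finite counterpart of
Zagier's formula \cite{Za} for $\zeta(\{2\}^a,3,\{2\}^b)$. In \cite{HHT} it is applied to the sums of
weights $7$ and $9$ and to $p$-analogues of Leshchiner's series.

The original proof has two stages. First, binomial identities for the star sums are established by
induction. Then they are specialized to $N=p-1$, which puts $p$ in the denominator. The second stage
therefore requires single and double sums modulo $p^2$ and triple sums modulo $p$, both ordinary and
alternating. The identities were generalized by Zhao \cite{Zh2}, and Seki \cite[Section 9]{Se1} reports an
unpublished proof of Zhao's identity by Yamamoto using connected sums; this concerns the first stage only.
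Ono, Sakurada and Seki \cite{OSS} deduced the corresponding formulas for symmetric multiple zeta values
from Zagier's formula, and they refer to \cite{HHT} for the congruences. Relations can also be transferred
to finite sums through $p$-adic multiple zeta values, as in \cite{Se2}, but this uses much deeper theory.

Our aim is to evaluate the sums (\ref{sums}) without either stage. Put $u=2\sinh(t/2)$. The expansion
of an even power of $t$ in powers of $u$ involves the squares of $1,2,3,\ldots$, and that of an odd power
involves the squares of $\frac12,\frac32,\frac52,\ldots$. Modulo $p$ the latter are the squares of
$\frac{p-1}2,\frac{p-3}2,\frac{p-5}2,\ldots$. So the two expansions run through the same range from opposite
ends, and in a product they join into one harmonic sum:
\begin{equation}\label{idea}
H_{\frac{p-1}2}(\{2\}^a,3,\{2\}^b)\equiv
2(-1)^{a+b}\,[u^p]\,\frac{t^{2a+2}}{(2a+2)!}\cdot\frac{t^{2b+1}}{(2b+1)!}\pmod p.
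\end{equation}
The right-hand side contains a single power of $t$, and a change of variable turns it into a Bernoulli
number. Differentiating both factors replaces the index $3$ by $1$. The reflection $k\mapsto p-k$ then gives
the full sums. The result is Theorem \ref{main}, and the half-range congruences of
\cite[Theorems 5.2 and 5.3]{HHT} are obtained on the way.

The closest earlier work is on the real side. Lai, Lupu and Orr \cite{LLO}, continuing \cite{Lu}, proved
Zagier's formula by integrating a power of $\arcsin$ against a power of $\arccos$ and arriving at a cotangent
integral; Akhilesh \cite{Ak} had also proved it through a cotangent integral. Formula (\ref{idea}) is an
analogue modulo $p$ of their integral representation. Taking the $p$th coefficient of a product of two series
is familiar from the shuffle relation for finite multiple zeta values of Kaneko and Zagier (see \cite{Ka}).
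We are not aware of an earlier use of these ideas for the sums (\ref{sums}).

Section \ref{S5}, which is not needed for Theorem \ref{main}, treats the one remaining theorem
of \cite[Section 4]{HHT}. The binomial identities of \cite[Section 2]{HHT} are neither used nor reproved here.

\section{Identities for generating functions}

Fix $c\in\{1,3\}$ and put
\begin{equation*}
P_N(x)=\prod_{j=1}^N\Bigl(1-\frac{x^2}{j^2}\Bigr),\qquad
F_N(x,y)=\sum_{k=1}^N\frac1{k^c}\prod_{j=1}^{k-1}\Bigl(1-\frac{x^2}{j^2}\Bigr)
\prod_{j=k+1}^{N}\Bigl(1-\frac{y^2}{j^2}\Bigr).
\end{equation*}
Sorting the terms of a harmonic sum by the variable $k$ that carries the exponent $c$, we get
\begin{align}
\sum_{a,b\ge0}(-1)^{a+b}H_N(\{2\}^a,c,\{2\}^b)\,x^{2a}y^{2b}&=F_N(x,y),\label{genH}\\
\sum_{a,b\ge0}S_N(\{2\}^a,c,\{2\}^b)\,x^{2a}y^{2b}&=\frac{F_N(y,x)}{P_N(x)P_N(y)}.\label{genS}
\end{align}
Indeed, the contribution of $k$ to either side of (\ref{genS}) is
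$k^{-c}\prod_{j=1}^{k}(1-x^2/j^2)^{-1}\prod_{j=k}^N(1-y^2/j^2)^{-1}$.

From now on $t$ and $u$ are related by $u=2\sinh(t/2)$, so that $t=u-u^3/24+\cdots$ is an odd power series
in $u$. The following expansion in central factorials is classical (see \cite[Chapter 6]{Ri}).

\begin{lemma}\label{exp}
We have $e^{xt}=\sum_{m\ge0}q_m(x)u^m$, where $q_0=1$ and, for $k\ge1$, $l\ge0$,
\begin{equation*}
q_{2k}(x)=\frac{x^2}{(2k)!}\prod_{j=1}^{k-1}(x^2-j^2),\qquad
q_{2l+1}(x)=\frac{x}{(2l+1)!}\prod_{i=1}^{l}\Bigl(x^2-\bigl(i-\tfrac12\bigr)^2\Bigr).
\end{equation*}
\end{lemma}

\begin{proof}
Clearly $q_0=1$ and $q_1=x$. By the chain rule,
$\frac{d^2}{dt^2}=\bigl(1+\frac{u^2}4\bigr)\frac{d^2}{du^2}+\frac u4\frac d{du}$.
Applying this to $e^{xt}$ gives $(m+1)(m+2)\,q_{m+2}=(x^2-m^2/4)\,q_m$, and the formulas follow.
\end{proof}

\section{Auxiliary congruences}

Let $p$ be an odd prime and $n=(p-1)/2$. Congruences between series with $p$-integral coefficients
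are understood coefficientwise. We use the theorems of Fermat and Wilson in the following form:
\begin{enumerate}
\item[(i)] $P_n(x)\equiv\prod_{j=1}^{p-1}(1+x/j)\equiv1-x^{p-1}\pmod p$, and in particular
$\prod_{j=1}^n(-j^2)\equiv-1\pmod p$;
\item[(ii)] $(m-1)!\,(p-m)!\equiv(-1)^m\pmod p$ for $1\le m\le p$.
\end{enumerate}
The first lemma reduces everything to the sums $H_n$.

\begin{lemma}\label{fold}
Let $0\le a,b<n$, $c\in\{1,3\}$ and $N\in\{n,p-1\}$. Then modulo $p$,
\begin{align}
H_{p-1}(\{2\}^a,c,\{2\}^b)&\equiv H_n(\{2\}^a,c,\{2\}^b)-H_n(\{2\}^b,c,\{2\}^a),\label{foldH}\\
S_N(\{2\}^a,c,\{2\}^b)&\equiv(-1)^{a+b}H_N(\{2\}^b,c,\{2\}^a).\label{foldS}
\end{align}
\end{lemma}

\begin{proof}
Replacing every $j>n$ by $p-j$ and every $k>n$ by $p-k$, we find
\begin{equation*}
F_{p-1}(x,y)\equiv P_n(y)F_n(x,y)-P_n(x)F_n(y,x),\qquad P_{p-1}\equiv P_n^2\pmod p.
\end{equation*}
Since $2a,2b<p-1$, it follows from (i) that multiplying or dividing by $P_n(x)$ or $P_n(y)$ does not change the
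coefficient of $x^{2a}y^{2b}$ modulo $p$. Now apply (\ref{genH}) and (\ref{genS}).
\end{proof}

The second lemma is the key observation.

\begin{lemma}\label{key}
For $1\le k\le n$,
\begin{equation*}
q_{2k}(x)\,q_{p-2k}(y)\equiv\frac{x^2y}{2k^3}\prod_{j=1}^{k-1}\Bigl(1-\frac{x^2}{j^2}\Bigr)
\prod_{j=k+1}^{n}\Bigl(1-\frac{y^2}{j^2}\Bigr)\pmod p.
\end{equation*}
\end{lemma}

\begin{proof}
We have $p-2k=2l+1$ with $l=n-k$. As $i$ runs from $1$ to $l$, the integer $j=n+1-i$ runs from $n$ down to
$k+1$, and $j\equiv\frac12-i\pmod p$. Hence by Lemma \ref{exp},
\begin{equation*}
q_{2k}(x)\,q_{p-2k}(y)\equiv\frac{x^2y}{(2k)!\,(p-2k)!}\prod_{j=1}^{k-1}(x^2-j^2)\prod_{j=k+1}^n(y^2-j^2)\pmod p.
\end{equation*}
The denominator is congruent to $2k$ by (ii). The product of the numbers $-j^2$ over $1\le j\le n$, $j\ne k$,
is congruent to $1/k^2$ by (i).
\end{proof}

The third lemma produces the Bernoulli numbers.

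\begin{lemma}\label{bern}
If $w$ is odd and $3\le w<p$, then modulo $p$,
\begin{equation*}
[u^p]\,t^w\equiv-(w-1)!\,B_{p-w},\qquad
[u^p]\,t^w\tanh^2\frac t2\equiv(1-2^{1-w})(w-1)!\,B_{p-w}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $h=1$ or $h=\tanh^2(t/2)$. Since $du/u=\frac12\coth(t/2)\,dt$, a change of variable in the residue gives
\begin{equation*}
[u^p]\,t^wh=\Res_{u=0}\,\frac{t^wh}{u^p}\,\frac{du}u
=[t^{p-w}]\ h\cdot\frac t2\coth\frac t2\cdot\Bigl(\frac tu\Bigr)^p.
\end{equation*}
Only terms of degree at most $p-3$ in $t$ matter on the right. Up to this degree the series $u/t$ and
$\cosh(t/2)$ have $p$-integral coefficients, and both have constant term $1$. Therefore $h$,
$\frac t2\coth\frac t2$ and $t/u$ are $p$-integral up to this degree as well. In ${\mathbb F}_p[t]$ the
$p$th power of $1+O(t)$ is $1+O(t^p)$, so the factor $(t/u)^p$ may be dropped modulo $p$.
What is left is the coefficient of $t^{p-w}$ in
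\begin{equation*}
\frac t2\coth\frac t2=\sum_{m\ \mathrm{even}}B_m\frac{t^m}{m!}
\end{equation*}
or, respectively, in
\begin{equation*}
\frac t2\tanh\frac t2=t\coth t-\frac t2\coth\frac t2=\sum_{m\ \mathrm{even}}(2^m-1)B_m\frac{t^m}{m!}.
\end{equation*}
Finally, $1/(p-w)!\equiv-(w-1)!$ by (ii), and $2^{p-w}\equiv2^{1-w}\pmod p$.
\end{proof}

\section{Congruences for the indices $(\{2\}^a,3,\{2\}^b)$ and $(\{2\}^a,1,\{2\}^b)$}

We can now prove the main result.

\begin{theorem}[{\cite[Theorems 4.1 and 4.2]{HHT}}]\label{main}
Let $a,b\ge0$ be integers and let $p$ be an odd prime. If $p>2a+2b+3$, then modulo $p$,
\begin{align*}
S_{p-1}(\{2\}^a,3,\{2\}^b)&\equiv\frac{b-a}{(a+1)(b+1)}\binom{2a+2b+2}{2a+1}B_{p-2a-2b-3},\\
H_{p-1}(\{2\}^a,3,\{2\}^b)&\equiv\frac{(-1)^{a+b}(a-b)}{(a+1)(b+1)}\binom{2a+2b+2}{2a+1}B_{p-2a-2b-3}.
\end{align*}
If $p>2a+2b+1$, then modulo $p$,
\begin{align*}
S_{p-1}(\{2\}^a,1,\{2\}^b)&\equiv\frac{4(b-a)(1-4^{-a-b})}{(2a+1)(2b+1)}\binom{2a+2b}{2a}B_{p-2a-2b-1},\\
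H_{p-1}(\{2\}^a,1,\{2\}^b)&\equiv\frac{4(-1)^{a+b}(a-b)(1-4^{-a-b})}{(2a+1)(2b+1)}\binom{2a+2b}{2a}B_{p-2a-2b-1}.
\end{align*}
\end{theorem}

\begin{proof}
Put
\begin{equation*}
f=\frac{t^{2a+2}}{(2a+2)!}=\sum_{k\ge1}f_{2k}u^{2k},\qquad
g=\frac{t^{2b+1}}{(2b+1)!}=\sum_{l\ge0}g_{2l+1}u^{2l+1},
\end{equation*}
and let $\theta=u\frac d{du}=2\tanh\frac t2\cdot\frac d{dt}$. By the definition of $q_m$, the product
$f_{2k}\,g_{p-2k}$ is the coefficient of $x^{2a+2}y^{2b+1}$ in $q_{2k}(x)q_{p-2k}(y)$. Hence
Lemma \ref{key}, formula (\ref{genH}) and the congruence $2k(p-2k)\equiv-4k^2$ give, modulo $p$,
\begin{align*}
[u^p]\,fg&=\sum_{k=1}^nf_{2k}\,g_{p-2k}\equiv\tfrac12(-1)^{a+b}H_n(\{2\}^a,3,\{2\}^b),\\
[u^p]\,(\theta f)(\theta g)&=\sum_{k=1}^n2k(p-2k)f_{2k}\,g_{p-2k}\equiv-2(-1)^{a+b}H_n(\{2\}^a,1,\{2\}^b).
\end{align*}
But
\begin{equation*}
fg=\frac{t^{2a+2b+3}}{(2a+2)!\,(2b+1)!},\qquad
(\theta f)(\theta g)=\frac{4\,t^{2a+2b+1}\tanh^2(t/2)}{(2a+1)!\,(2b)!}.
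\end{equation*}
Under the respective hypotheses on $p$, Lemma \ref{bern} therefore yields
\begin{align}
(-1)^{a+b}H_n(\{2\}^a,3,\{2\}^b)&\equiv-\frac1{a+1}\binom{2a+2b+2}{2a+1}B_{p-2a-2b-3},\label{half3}\\
(-1)^{a+b}H_n(\{2\}^a,1,\{2\}^b)&\equiv-\frac{2(1-4^{-a-b})}{2a+1}\binom{2a+2b}{2a}B_{p-2a-2b-1},\label{half1}
\end{align}
where $a+b\ge1$ in (\ref{half1}). Both binomial coefficients are symmetric in $a$ and $b$, and
\begin{equation*}
\frac1{b+1}-\frac1{a+1}=\frac{a-b}{(a+1)(b+1)},\qquad
\frac1{2b+1}-\frac1{2a+1}=\frac{2(a-b)}{(2a+1)(2b+1)}.
\end{equation*}
Thus (\ref{foldH}) gives the congruences for $H_{p-1}$. In the omitted case $c=1$, $a=b=0$, the claim is
$H_{p-1}(1)\equiv0$, which is (\ref{foldH}) itself. The congruences for $S_{p-1}$ follow by (\ref{foldS}).
\end{proof}

\begin{remark}
Assuming $p$ odd loses nothing. The inequalities allow $p=2$ only for the sum $H_1(1)=S_1(1)=1$,
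and there the congruence fails.
\end{remark}

\begin{remark}
Congruences (\ref{half3}) and (\ref{half1}), together with (\ref{foldS}) for $N=n$, are exactly
Theorems 5.2 and 5.3 of \cite{HHT}. There they are derived separately, from the binomial identities
and further evaluations of ordinary and alternating double sums.
\end{remark}

\section{Congruences for the indices $(\{1\}^a,2,\{1\}^b)$}\label{S5}

For this family, \cite{HHT} again uses a binomial identity and sums of length up to three. A second proof,
by Sakugawa and Seki \cite[Theorem 3.18]{SS}, rests on a duality modulo $p^2$. We solve a difference
equation instead; Hirose, Murahara and Saito \cite{HMS} applied difference equations to other generating
functions of harmonic sums. Put
\begin{align*}
E(x)&=\prod_{j=1}^{p-1}\Bigl(1+\frac xj\Bigr)=\sum_{m=0}^{p-1}e_mx^m,\\
G(x,y)&=\sum_{k=1}^{p-1}\frac1{k^2}\prod_{j=1}^{k-1}\Bigl(1+\frac xj\Bigr)\prod_{j=k+1}^{p-1}\Bigl(1+\frac yj\Bigr)
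=\sum_{a,b\ge0}h_{a,b}\,x^ay^b,
\end{align*}
so that $h_{a,b}=H_{p-1}(\{1\}^a,2,\{1\}^b)$.

\begin{lemma}
For integers $a,b,m\ge0$ and $w=a+b+2$,
\begin{align}
(m+1)\,e_m&=p\sum_{r=0}^{p-1-m}\binom{m+r}mB_r\,e_{m+r},\label{ide}\\
(a+1)\,h_{a,b}&=\sum_{r=0}^{p-w}\binom{a+r}aB_r\,e_{w-1+r}.\label{idh}
\end{align}
\end{lemma}

\begin{proof}
Let $\Delta\varphi(x)=\varphi(x+1)-\varphi(x)$. By Pascal's rule, $\Delta$ sends
$\frac xk\prod_{j<k}(1+x/j)=\binom{x+k-1}k$ to $\prod_{j<k}(1+x/j)$. Hence $\Delta(xE)=pE$ and
\begin{equation*}
\Delta(xG)=\sum_{k=1}^{p-1}\frac1k\prod_{j=1}^{k-1}\Bigl(1+\frac xj\Bigr)\prod_{j=k+1}^{p-1}\Bigl(1+\frac yj\Bigr)
=\frac{E(x)-E(y)}{x-y}.
\end{equation*}
The sum telescopes because $(x-y)/k=(1+x/k)-(1+y/k)$. The coefficient of $x^iy^b$ in the last quotient is
$e_{i+b+1}$. By Bernoulli's formula for power sums \cite[Chapter 15]{IR}, a polynomial $\varphi$ with
$\Delta\varphi=\sum_i\gamma_ix^i$ satisfies
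\begin{equation*}
(a+1)\,[x^{a+1}]\varphi=\sum_{r\ge0}\binom{a+r}aB_r\,\gamma_{a+r}.
\end{equation*}
Taking $\varphi=xE$ and $\varphi=[y^b]\,xG$ gives the two identities.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.3]{HHT}}]
Let $a,b\ge0$ be integers, $w=a+b+2$, and let $p>w+1$ be a prime. If $w$ is odd, then
\begin{equation*}
S_{p-1}(\{1\}^a,2,\{1\}^b)\equiv H_{p-1}(\{1\}^a,2,\{1\}^b)\equiv\frac{(-1)^b}w\binom w{a+1}B_{p-w}\pmod p.
\end{equation*}
If $w$ is even, then
\begin{align*}
S_{p-1}(\{1\}^a,2,\{1\}^b)&\equiv\frac{pB_{p-w-1}}{2(w+1)}\left(1+(-1)^a\binom{w+1}{a+2}\right)\pmod{p^2},\\
H_{p-1}(\{1\}^a,2,\{1\}^b)&\equiv\frac{pB_{p-w-1}}{2(w+1)}\left(1+(-1)^a\binom{w+1}{b+2}\right)\pmod{p^2}.
\end{align*}
\end{theorem}

\begin{proof}
Recall that $B_r$ is $p$-integral for $r\le p-2$ and vanishes for odd $r\ge3$. By (i), we have
$e_1\equiv\cdots\equiv e_{p-2}\equiv0$ and $e_{p-1}\equiv-1\pmod p$. Inserting this in the right-hand side of
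(\ref{ide}), we recover Glaisher's congruence
\begin{equation}\label{gl}
e_m\equiv\frac{(-1)^{m+1}}{m+1}\,pB_{p-1-m}\pmod{p^2},\qquad1\le m\le p-2.
\end{equation}
In particular, modulo $p^2$ we have $e_{p-2}\equiv p/2$, and $e_m\equiv0$ for odd $m\le p-4$.

If $w$ is odd, only the term $r=p-w$ of (\ref{idh}) survives modulo $p$, and
\begin{equation*}
(a+1)h_{a,b}\equiv-\binom{p-b-2}aB_{p-w}\equiv(-1)^b\binom{w-1}aB_{p-w}\pmod p.
\end{equation*}
If $w$ is even, only the terms $r=1$ and $r=p-w-1$ survive modulo $p^2$, and
\begin{align*}
(a+1)h_{a,b}&\equiv-\frac{a+1}2\,e_w+\binom{p-b-3}aB_{p-w-1}\,e_{p-2}\\
&\equiv\frac{pB_{p-w-1}}2\left(\frac{a+1}{w+1}+(-1)^a\binom wa\right)\pmod{p^2}.
\end{align*}
Division by $a+1$ gives the assertions on $H_{p-1}$.

For the star sums we have, just as in (\ref{genS}),
\begin{equation*}
(-1)^{a+b}S_{p-1}(\{1\}^a,2,\{1\}^b)=[x^ay^b]\,\frac{G(y,x)}{E(x)E(y)}.
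\end{equation*}
Discard all terms of total degree greater than $a+b$, and note that $a+b\le p-4$. By (\ref{gl}),
$1/(E(x)E(y))\equiv1+pR\pmod{p^2}$, where $R$ is $p$-integral and has only terms of even degree.
The terms of $G$ of even total degree are divisible by $p$, as we have just shown. Hence the right-hand side is
congruent to $h_{b,a}$ modulo $p$, and modulo $p^2$ when $w$ is even. This gives the assertions on $S_{p-1}$.
\end{proof}

\end{document}
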